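\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Ant}{\mathrm{Ant}}

\begin{document}

\title[Marked length spectra of two-dimensional spaces]
{Two-dimensional metric spaces with nonpositive curvature
and their marked length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the marked length spectrum determines the topology of a compact,
geodesically complete, locally $\CAT(0)$-space of rank one and dimension at most two,
within the class of homologically essential spaces.
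No smoothness, polyhedral structure or condition on the links is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact, connected, geodesically complete, locally $\CAT(0)$-space
of dimension at most two. Its \emph{marked length spectrum} $\ell_M$ assigns to
each $\gamma\in\pi_1(M)$ the least length of a loop freely homotopic to $\gamma$.
We ask whether these numbers determine the singularities of $M$.

The singularities can be complicated. Burago-Buyalo \cite{BB} developed the
theory of two-dimensional polyhedra with an upper curvature bound, and
Lytchak-Nagano \cite{LN} that of geodesically complete spaces of any dimension.
Nagano-Shioya-Yamaguchi \cite{NSY1} showed that a two-dimensional space with
connected links is locally a finite union of possibly branched Lipschitz disks.
Its topological singular set $\mathcal S(M)$ is a graph in a generalized sense,
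which may have a Cantor set of vertices. By \cite{NSY2}, such a space is a limit of
homotopy equivalent polyhedra with the same curvature bound. So the singular graph
cannot be recovered from the fundamental group, nor from approximate knowledge of
the metric.

For closed negatively curved Riemannian surfaces, Otal \cite{Ot} and Croke
\cite{Cr} proved that $\ell_M$ determines the metric. Cone points were admitted by
Hersonsky-Paulin \cite{HP}, Bankovic-Leininger \cite{BL} and Constantine \cite{Co}.
For graphs the result is due to Alperin-Bass \cite{AB} and Culler-Morgan \cite{CM}.
In the presence of two-dimensional branching, Constantine-Lafont \cite{CL} treated
certain metrics on quotients of Fuchsian buildings, and Wu \cite{Wu} treated surface
amalgams. Both works concern piecewise Riemannian metrics on complexes of a
prescribed kind. See also Beyrer-Fioravanti \cite{BeF} for cube complexes with
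the $\ell^1$-metric.

In this paper the underlying space is itself unknown, and it need not be
triangulable. We impose one topological condition. Let $X$ be a proper geodesically
complete $\CAT(0)$-space of dimension at most two. A \emph{surface point} of $X$ is
a point with a neighborhood homeomorphic to $\R^2$. For such a point $x$, the space
$X\setminus\{x\}$ is homotopy equivalent to a circle. We call $x$ \emph{essential}
if the inclusion
\[
X\setminus B(x,R)\longrightarrow X\setminus\{x\}
\]
is not null-homotopic for any $R>0$. We call $X$ \emph{essential} if all its
surface points are essential, and $M$ essential if its universal cover is.

Every union of properly embedded planes is essential (Lemma \ref{lem:plane}).
This covers surfaces, Fuchsian buildings, and Kleiner's nontriangulable example
described in \cite[Section 4]{NSY1}.

We say that $M$ has \emph{rank one} if some closed geodesic lifts to a line
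bounding no flat half-plane. This is automatic if $M$ is locally $\CAT(-1)$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be compact, connected, geodesically complete, locally
$\CAT(0)$-spaces of dimension at most two. Suppose that both are essential and that
$M$ has rank one. Then every isomorphism $\phi:\pi_1(M)\to\pi_1(N)$ with
$\ell_N\circ\phi=\ell_M$ is induced by a homeomorphism $M\to N$.
\end{thm}

Thus $\ell_M$ determines the singular graph $\mathcal S(M)$, including its
accumulation points, and the way the surfaces are attached to it. In particular it
determines whether $M$ is a polyhedron. Exact equality of the spectra is necessary
(Example \ref{ex:cylinder}).

The geometric part of the proof needs no group action. We use a notion of M\"obius
map between boundaries at infinity, given in Definition \ref{def:mob}. For
$\CAT(-1)$-spaces it is the usual notion of a homeomorphism preserving cross ratios.

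\begin{thm}\label{thm:mob}
Let $X$ and $Y$ be proper, geodesically complete, essential $\CAT(0)$-spaces of
dimension at most two. For every M\"obius homeomorphism $\pa X\to\pa Y$, the
associated circumcenter maps $F:X\to Y$ and $G:Y\to X$ are mutually inverse
homeomorphisms.
\end{thm}

It follows that the topology of a bounded region is determined by distances
measured from outside.

\begin{cor}\label{cor:outside}
Let $X$ and $Y$ be as in Theorem \ref{thm:mob}, and let $K\subset X$ and
$K'\subset Y$ be compact. Every bijection $X\setminus K\to Y\setminus K'$
preserving the ambient distances extends to a homeomorphism $X\to Y$.
\end{cor}

At sufficiently singular points we also recover the metric. Call $x\in X$
\emph{strongly singular} if its space of directions $\Sigma_x$ contains no simple
loop shorter than $3\pi$, or has intrinsic diameter at least $2\pi$. The second case
includes disconnected $\Sigma_x$.

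\begin{cor}\label{cor:metric}
The map $F$ of Theorem \ref{thm:mob} preserves the distance between any two
strongly singular points of $X$.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} settles the topological part of the marked length spectrum
problem for these spaces. We do not prove that the homeomorphism is an isometry.
We also do not know whether essentiality can be dropped. It is used only through
Lemma \ref{lem:continuum}.
\end{rem}

\begin{rem}
The circumcenter map is due to Biswas \cite{Bi1,Bi2}, who proved that it is a
$(1,\log 2)$-quasi-isometry for proper geodesically complete $\CAT(-1)$-spaces.
Incerti-Medici \cite{IM} extended the construction to a class of Hadamard manifolds.
For smooth manifolds with pinched negative curvature, the preprint \cite{Bi3} states
that $F$ and $G$ are inverse bi-Lipschitz maps, and \cite{Bi5} deduces that they are
isometries in dimension two. We do not use these two preprints. Section
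\ref{sec:center} adapts Biswas's construction to our setting. The new step is
Proposition \ref{prop:key}.
\end{rem}

The idea of the proof is the following. A M\"obius map lets us compare the Busemann
functions of $X$ at $x$ with those of $Y$ at $y$. Let $D(x,y)$ be the largest
discrepancy. It is convex in each variable separately. The point $F(x)$ minimizes
$D(x,\cdot)$, and $G(y)$ minimizes $D(\cdot,y)$. A point is a minimizer exactly when
the directions of largest discrepancy do not lie in an open ball of radius $\pi/2$.
The M\"obius map gives no direct comparison of angles at $x$ and at $y$. However,
when the spaces of directions are graphs, the ball condition can be deduced from a
connectedness property. Essentiality lets us carry a connected set from $\Sigma_x$
to infinity, and from there to $\Sigma_y$. This gives $G\circ F=\mathrm{id}$ at
regular points. The singular set is then handled by continuity.

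The paper is organized as follows. Section \ref{sec:basic} collects basic facts.
In Section \ref{sec:ess} we lift arcs of directions to continua at infinity. In
Section \ref{sec:center} we construct the circumcenter maps. In Section
\ref{sec:homeo} we prove Theorem \ref{thm:mob} and Corollary \ref{cor:metric}.
In Section \ref{sec:mls} we produce M\"obius maps from length data, and prove
Corollary \ref{cor:outside} and Theorem \ref{thm:main}.

\section{Basic properties of $\CAT(0)$-spaces}\label{sec:basic}

General references are \cite{Ba,BH}. Throughout, $X$ and $Y$ are proper
geodesically complete $\CAT(0)$-spaces of dimension one or two. Distance is written
$|x,y|$, and $B(x,R)$ is the closed ball. The boundary $\pa X$ carries the cone
topology. For $x\in X$ let
\[
\psi_x:(X\cup\pa X)\setminus\{x\}\to\Sigma_x
\]
assign to $z$ the direction of the geodesic from $x$ to $z$. This map is
continuous. By geodesic completeness and compactness, $\psi_x(\pa X)=\Sigma_x$.
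Its restriction to $X\setminus\{x\}$ is a homotopy equivalence \cite{Kr}.

A \emph{normalization} is a choice of Busemann functions $b_\xi$, $\xi\in\pa X$,
such that $b_\xi(x)$ is continuous in $(\xi,x)$. For example, given $o\in X$ we may
take
\begin{equation}\label{eq:base}
b_\xi(x)=\lim_{z\to\xi}\,(|x,z|-|o,z|).
\end{equation}
Each $b_\xi$ is convex and $1$-Lipschitz. By the first variation formula, its
derivative at $x$ in the direction $w$ is $-\cos\angle(w,\psi_x\xi)$. Extending the
segment from $x$ to $x'$ to a ray, we see that
\begin{equation}\label{eq:dist}
|x,x'|=\max_{\xi\in\pa X}|b_\xi(x)-b_\xi(x')|.
\end{equation}

We call $\xi,\eta\in\pa X$ \emph{opposite at $x$} if
$\angle(\psi_x\xi,\psi_x\eta)=\pi$. Equivalently, they are the ends of a line
through $x$. Every $\xi$ has an opposite at every point.

\begin{lem}\label{lem:opp}
The points $\xi$ and $\eta$ are opposite at $x$ if and only if $x$ minimizes
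$b_\xi+b_\eta$.
\end{lem}

\begin{proof}
If they are opposite, then for every $w\in\Sigma_x$ the angles from $w$ to
$\psi_x\xi$ and $\psi_x\eta$ have sum at least $\pi$. So the convex function
$b_\xi+b_\eta$ has nonnegative derivative in every direction. If they are not
opposite, its derivative is negative at the midpoint of $\psi_x\xi$ and
$\psi_x\eta$.
\end{proof}

\noindent\textbf{Spaces of directions.}
We use two facts from the local theory (\cite{LN}, \cite[Section 2]{NSY1}).
\begin{enumerate}
\item[(S1)] $\Sigma_x$ is a finite disjoint union of points and of finite metric
graphs without endpoints, all of whose simple loops have length at least $2\pi$.
The angle is the minimum of $\pi$ and the intrinsic distance. Moreover, $x$ is a
surface point if and only if $\Sigma_x$ is a circle.
\item[(S2)] Call $x$ \emph{regular} if $\Sigma_x$ consists of two points or is a
circle of length $2\pi$. The regular points are dense in $X$.
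\end{enumerate}
By (S1), every locally injective path in $\Sigma_x$ of length at most $\pi$ is
shortest, and it is the unique shortest path if its length is less than $\pi$.
For $v\in\Sigma_x$ put
\[
\Ant(v)=\{w\in\Sigma_x\mid\angle(v,w)=\pi\},\qquad U(v)=\Sigma_x\setminus\Ant(v).
\]
The set $U(v)$ is a tree. Indeed, if it contained a simple loop, the point of that
loop farthest from $v$ would be joined to $v$ by two shortest paths of length less
than $\pi$.

\begin{lem}\label{lem:ant}
If $\Ant(v)\subset\Ant(v')$, then $v=v'$.
\end{lem}

\begin{proof}
Suppose $v\ne v'$. If $\angle(v,v')=\pi$, put $w=v'$. Otherwise extend the shortest
path from $v$ to $v'$ until it has length $\pi$, and let $w$ be its endpoint. In
both cases $w\in\Ant(v)\setminus\Ant(v')$.
\end{proof}

A nonempty compact set $S\subset\Sigma_x$ is called \emph{one-sided} if there is
$w\in\Sigma_x$ with $\angle(w,v)<\pi/2$ for all $v\in S$.

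\begin{lem}\label{lem:side}
Let $S\subset\Sigma_x$ be nonempty and compact, with no two points at angle $\pi$.
Each of the following conditions implies that $S$ is one-sided.
\begin{enumerate}
\item $S$ lies in a connected set $Q$ which is disjoint from $\Ant(v)$ for every
$v\in S$.
\item $S$ lies in a closed ball of radius $\pi/2$.
\item $\Sigma_x$ contains no simple loop shorter than $3\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find a tree $T\subset\Sigma_x$ containing the shortest path between
any two points of $S$. For then we take two points of $S$ at maximal angle $d<\pi$,
and let $w$ be their midpoint. Since $T$ is a tree, all of $S$ lies within $d/2$
of $w$.

In case (1), $Q$ is a connected subset of the tree $U(v)$ for each $v\in S$. So it
is a tree, and it contains the unique arc of $U(v)$ from $v$ to any $v'\in S$. That
arc is the shortest path. Take $T=Q$.

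In case (2), take the ball as $T$. It is a tree whose arcs have length at most
$\pi$, so they are shortest.

In case (3), fix $v_0\in S$ and let $T\subset U(v_0)$ be the union of the shortest
paths from $v_0$ to the points of $S$. For $v,v'\in S$, the arc of $T$ from $v$ to
$v'$ and the shortest path from $v$ to $v'$ have total length less than $3\pi$.
Their union contains no loop, so they coincide.
\end{proof}

\section{Essential points}\label{sec:ess}

A surface point $x$ is essential exactly when $\psi_x$ is not null-homotopic on
$X\setminus B(x,R)$ for any $R$. Since $X$ is contractible, this says that the
generator of $H^2(X,X\setminus\{x\};\mathbb Z)$ has nonzero image in
$H^2_c(X;\mathbb Z)$. For a polyhedron, it says that the cochain dual to the face
containing $x$ is not the coboundary of a finitely supported cochain. A free edge
would give such a coboundary. So essentiality is a cohomological strengthening of
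the absence of free edges.

\begin{lem}\label{lem:plane}
A surface point $x$ lying in a closed subset $P\subset X$ homeomorphic to $\R^2$
is essential.
\end{lem}

\begin{proof}
By invariance of domain, $P$ contains a neighborhood of $x$. A small circle around
$x$ in $P$ therefore generates
$H_1(X\setminus\{x\})\cong H_2(X,X\setminus\{x\})\cong\mathbb Z$. Since
$P\cap B(x,R)$ is compact, this circle is homotopic in $P\setminus\{x\}$ to a
circle outside $B(x,R)$.
\end{proof}

\begin{ex}\label{ex:cylinder}
Let $c$ be a simple closed geodesic on a closed hyperbolic surface. Join two copies
of the surface by a flat cylinder $c\times[0,t]$, attaching its ends along the two
copies of $c$. The resulting space $M_t$, $t\ge0$, is locally $\CAT(0)$ by
Reshetnyak's gluing theorem. It is geodesically complete and has rank one, and it is
essential by Lemma \ref{lem:plane}. All $M_t$ have the same fundamental group, and
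$\ell_{M_t}\to\ell_{M_0}$ as $t\to0$. However, $\mathcal S(M_0)$ is one circle,
while $\mathcal S(M_t)$ consists of two circles for $t>0$.
\end{ex}

Since geodesics branch, a path of directions need not extend to a continuous
family of rays. The following weaker statement is enough for us.

\begin{lem}\label{lem:continuum}
Let $x$ be an essential surface point, and let $J$ be a closed arc of the circle
$\Sigma_x$. Then there is a connected set $E\subset\pa X$ with $\psi_x(E)=J$.
\end{lem}

\begin{proof}
Let $v_0,v_1$ be the endpoints of $J$, and put $W=\pa X\cap\psi_x^{-1}(J)$. It
suffices to find a component of $W$ meeting both $\psi_x^{-1}(v_0)$ and
$\psi_x^{-1}(v_1)$. Suppose there is none. Since $W$ is compact Hausdorff, it is a
disjoint union of compact sets $W_0,W_1$ with $W\cap\psi_x^{-1}(v_i)\subset W_i$.

Let $V_i\subset X$ be the union of the rays from $x$ to the points of $W_i$. These
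sets are closed, and geodesic completeness gives
\[
V_0\cup V_1=\{x\}\cup\bigl(X\cap\psi_x^{-1}(J)\bigr).
\]
The intersection $V_0\cap V_1$ is bounded, since an unbounded sequence in it would
accumulate at a point of $W_0\cap W_1$. Choose $R$ with
$V_0\cap V_1\subset B(x,R)$, and define $\varphi:X\setminus B(x,R)\to\Sigma_x$ by
\[
\varphi(z)=\begin{cases}
v_i & \text{if } z\in V_i,\\
\psi_x(z) & \text{if } \psi_x(z)\notin\operatorname{int}J.
\end{cases}
\]
If $z\in V_i$ and $\psi_x(z)$ is an endpoint of $J$, then this endpoint is $v_i$.
So the definitions agree on the overlaps of three relatively closed sets, and
$\varphi$ is continuous.

Linear interpolation in $J$ gives a homotopy from $\psi_x$ to $\varphi$. The map
$\varphi$ omits the interior of $J$, so it is null-homotopic. This contradicts the
essentiality of $x$.
\end{proof}

\section{Circumcenter maps}\label{sec:center}

Suppose that $\pa X$ and $\pa Y$ are identified by a homeomorphism, and write $Z$
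for the common boundary. Given normalizations on $X$ and $Y$, set
\[
u_{xy}(\xi)=b_\xi(y)-b_\xi(x)\qquad(x\in X,\ y\in Y,\ \xi\in Z).
\]

\begin{defn}\label{def:mob}
The homeomorphism is \emph{M\"obius} if the normalizations can be chosen so that
for all $x\in X$, $y\in Y$ and $\xi,\eta\in Z$,
\begin{align}
u_{xy}(\xi)+u_{xy}(\eta)&\ge0\quad\text{if $\xi,\eta$ are opposite at $x$,}
\label{eq:Mx}\\
u_{xy}(\xi)+u_{xy}(\eta)&\le0\quad\text{if $\xi,\eta$ are opposite at $y$.}
\label{eq:My}
\end{align}
We regard such normalizations as part of the data.
\end{defn}

For $\CAT(-1)$-spaces, this says that $\min(b_\xi+b_\eta)$ is the same on $X$ and
on $Y$ for all $\xi\ne\eta$, which is equivalent to the preservation of cross
ratios.

Fix a M\"obius homeomorphism, and put
\[
D(x,y)=\max_Z u_{xy}.
\]
Let $A(x,y)\subset Z$ be the set where $u_{xy}$ is maximal, and $C(x,y)\subset Z$
the set where it is minimal. We omit $(x,y)$ when it is understood. Exchanging $X$
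and $Y$ replaces $u$ by $-u$ and exchanges $A$ and $C$.

For the $\CAT(-1)$ case of the next lemma, see \cite{Bi1} and
\cite[Lemma 2.1]{Bi4}.

\begin{lem}\label{lem:sat}
We have $\min_Z u_{xy}=-D(x,y)$. Moreover:
\begin{enumerate}
\item If $a\in A$ and $\eta$ is opposite to $a$ at $y$, then $\eta\in C$ and $\eta$
is opposite to $a$ at $x$.
\item If $c\in C$ and $\xi$ is opposite to $c$ at $x$, then $\xi\in A$ and $\xi$ is
opposite to $c$ at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=\min u_{xy}$. For $a,\eta$ as in (1), inequality \eqref{eq:My} gives
$m\le u_{xy}(\eta)\le-D$. For $c,\xi$ as in (2), inequality \eqref{eq:Mx} gives
$D\ge u_{xy}(\xi)\ge-m$. Since such pairs exist, $m=-D$. It follows that
$\eta\in C$ and $\xi\in A$.

In (1) we now have $(b_a+b_\eta)(x)=(b_a+b_\eta)(y)$. By \eqref{eq:My}, the right
side is at most $(b_a+b_\eta)(x')$ for every $x'\in X$. So $a$ and $\eta$ are
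opposite at $x$ by Lemma \ref{lem:opp}. The proof of (2) is symmetric.
\end{proof}

Thus
\[
D(x,y)=\max_Z|u_{xy}|=\max_{\xi\in Z}\,(b_\xi(x)-b_\xi(y)).
\]
In particular, $D$ is convex and $1$-Lipschitz in each variable. By \eqref{eq:dist},
\begin{equation}\label{eq:proper}
|y,y'|\le D(x,y)+D(x,y'),
\end{equation}
so $D(x,\cdot)$ is proper. The same holds for $D(\cdot,y)$.

If $D(x,y)>0$, then $A$ and $C$ are disjoint. Lemma \ref{lem:sat} then gives
\begin{equation}\label{eq:noant}
\text{neither $\psi_y(A)$ nor $\psi_x(C)$ contains two points at angle $\pi$.}
\end{equation}
If $D(x,y)=0$, then $A=C=Z$, and neither $\psi_y(A)$ nor $\psi_x(C)$ is one-sided.

\begin{lem}\label{lem:center}
The function $D(x,\cdot)$ has a unique minimum point $F(x)\in Y$, and $D(\cdot,y)$
has a unique minimum point $G(y)\in X$. The maps $F$ and $G$ are continuous, and
\begin{align*}
y=F(x)&\iff\psi_y(A(x,y))\text{ is not one-sided},\\
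x=G(y)&\iff\psi_x(C(x,y))\text{ is not one-sided}.
\end{align*}
\end{lem}

\begin{proof}
By symmetry we treat only $F$. Fix $x$ and $y$. For $w\in\Sigma_y$, let
$t\mapsto y_t$ be a ray from $y$ in the direction $w$.

Suppose that $\angle(w,\psi_ya)<\pi/2$ for all $a\in A$. We show that $y$ is not a
minimum point. Otherwise take $t_n\downarrow0$ and $a_n\in A(x,y_{t_n})$. After
passing to a subsequence, $a_n\to a\in A(x,y)$. From
$D(x,y_{t_n})\ge D(x,y)\ge u_{xy}(a_n)$ we get $b_{a_n}(y_{t_n})\ge b_{a_n}(y)$.
By convexity, $b_{a_n}(y_t)\ge b_{a_n}(y)$ for all $t\ge t_n$. In the limit,
$b_a(y_t)\ge b_a(y)$ for all $t>0$. This contradicts the first variation formula.

Now suppose that $\psi_y(A)$ is not one-sided. We show that $y$ is the only minimum
point. If $D(x,y)=0$, this follows from \eqref{eq:proper}. If $D(x,y)>0$, then
\eqref{eq:noant} and Lemma \ref{lem:side}(2) give, for every $w$, a point $a\in A$
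with $\angle(w,\psi_ya)>\pi/2$. Hence, for all $t>0$,
\[
D(x,y_t)\ge b_a(y_t)-b_a(x)\ge D(x,y)-t\cos\angle(w,\psi_ya)>D(x,y).
\]

A minimum point exists by properness. By the first argument it satisfies the
hypothesis of the second, so it is unique. Finally, if $x_n\to x$, then $F(x_n)$ is
bounded by \eqref{eq:proper}, and each accumulation point minimizes $D(x,\cdot)$.
So $F$ is continuous.
\end{proof}

We call $F$ and $G$ the \emph{circumcenter maps}.

\section{The circumcenter maps are inverse}\label{sec:homeo}

Many rays from $x$ may have the same direction, and their endpoints may have
different directions as seen from $y$. The first lemma shows that this does not
happen for endpoints in $A$.

\begin{lem}\label{lem:fiber}
Let $a\in A(x,y)$ and $\xi\in Z$ satisfy $\psi_x\xi=\psi_xa$. Then
$\psi_y\xi=\psi_ya$.
\end{lem}

\begin{proof}
Let $w\in\Ant(\psi_ya)$, and choose $\eta\in Z$ with $\psi_y\eta=w$. By Lemma
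\ref{lem:sat}(1), $\eta$ lies in $C$ and is opposite to $a$ at $x$. It is therefore
opposite to $\xi$ at $x$. By Lemma \ref{lem:sat}(2), it is opposite to $\xi$ at $y$.
Thus $\Ant(\psi_ya)\subset\Ant(\psi_y\xi)$, and Lemma \ref{lem:ant} applies.
\end{proof}

The following is the key step. No regularity is required at $y$.

\begin{prop}\label{prop:key}
Suppose that $X$ is essential. Let $x\in X$ be regular and let $y\in Y$ be
arbitrary. If $\psi_x(C(x,y))$ is one-sided, then so is $\psi_y(A(x,y))$.
\end{prop}

\begin{proof}
The hypothesis implies $D(x,y)>0$. Since $x$ is regular, each $v\in\Sigma_x$ has a
unique antipode $-v$. Every $a\in A$ has an opposite at $y$, so Lemma
\ref{lem:sat}(1) gives
\[
\psi_x(A)\subset-\psi_x(C).
\]
Choose $w\in\Sigma_x$ and $0<\rho<\pi/2$ such that $\psi_x(C)$ lies within $\rho$
of $w$. Let $J$ be the closed ball of radius $\rho$ around $-w$. Then
\begin{equation}\label{eq:J}
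\psi_x(A)\subset J,\qquad J\cap\psi_x(C)=\emptyset .
\end{equation}

There is a connected set $E\subset Z$ with $\psi_x(E)=J$. If $\Sigma_x$ is a
circle, this is Lemma \ref{lem:continuum}. If $\Sigma_x$ has two points, then $J$ is
a point and we take a single point for $E$. Put
\[
Q=\psi_y(E)\subset\Sigma_y .
\]
This set is connected. We check that it satisfies Lemma \ref{lem:side}(1) for
$S=\psi_y(A)$.

Let $a\in A$. By \eqref{eq:J} there is $\xi\in E$ with $\psi_x\xi=\psi_xa$. Lemma
\ref{lem:fiber} gives $\psi_ya=\psi_y\xi\in Q$. Hence $S\subset Q$.

Suppose that some $\eta\in E$ has $\psi_y\eta\in\Ant(\psi_ya)$. Then $\eta\in C$ by
Lemma \ref{lem:sat}(1), while $\psi_x\eta\in J$. This contradicts \eqref{eq:J}.
Hence $Q$ is disjoint from $\Ant(v)$ for every $v\in S$.

By \eqref{eq:noant} and Lemma \ref{lem:side}(1), $S$ is one-sided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mob}]
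Let $x\in X$ be regular, and put $y=F(x)$. By Lemma \ref{lem:center}, $\psi_y(A)$
is not one-sided. By Proposition \ref{prop:key}, neither is $\psi_x(C)$. So $x=G(y)$
by Lemma \ref{lem:center}.

Regular points are dense and both maps are continuous. Therefore
$G\circ F=\mathrm{id}_X$. Exchanging $X$ and $Y$ gives $F\circ G=\mathrm{id}_Y$.
\end{proof}

\begin{rem}
If only $X$ is essential, the proof still gives $G\circ F=\mathrm{id}_X$. In that
case $F$ embeds $X$ as a retract of $Y$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
By \eqref{eq:dist}, it suffices to show that $D(x,F(x))=0$ at every strongly
singular point. Let $y=F(x)$, suppose $D(x,y)>0$, and put $S=\psi_x(C(x,y))$. Since
$x=G(y)$, the set $S$ is not one-sided. By \eqref{eq:noant} and Lemma
\ref{lem:side}(3), $\Sigma_x$ contains a simple loop shorter than $3\pi$.

Next let $w\in\Sigma_x$, and let $x_t$ be a ray from $x$ in the direction $w$. For
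$t>0$ put $y_t=F(x_t)$, and choose $c_t\in C(x,y_t)$. Since $G(y_t)=x_t\ne x$,
\[
b_{c_t}(x_t)-b_{c_t}(y_t)\le D(x_t,y_t)<D(x,y_t)=b_{c_t}(x)-b_{c_t}(y_t).
\]
Thus $b_{c_t}(x_t)<b_{c_t}(x)$, and convexity gives $\angle(w,\psi_xc_t)<\pi/2$.
As $t\to0$, the points $c_t$ accumulate at a point of $C(x,y)$. So every $w$ lies
within $\pi/2$ of $S$. By \eqref{eq:noant}, the compact set $S$ has diameter less
than $\pi$. Hence $\Sigma_x$ has intrinsic diameter less than $2\pi$, and $x$ is not
strongly singular.
\end{proof}

\section{From lengths to M\"obius maps}\label{sec:mls}

A map $q:X\to Y$ is a \emph{rough isometry} if, for some constant $L$, its image is
$L$-dense and $\bigl||qx,qx'|-|x,x'|\bigr|\le L$ for all $x,x'\in X$. We fix
$o\in X$. The following lemma is standard.

\begin{lem}\label{lem:rough}
A rough isometry $q$ induces a homeomorphism $\pa X\to\pa Y$ such that, after
identifying the boundaries, $z_n\to\xi$ implies $qz_n\to\xi$. With the
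normalizations \eqref{eq:base} based at $o$ and $qo$, we have
$|b_\xi(qx)-b_\xi(x)|\le2L$.
\end{lem}

\begin{proof}
Let $z_n\to\xi$, and let $\rho$ be the ray from $o$ to $\xi$. For fixed $t$,
\[
\limsup_{n\to\infty}\,\bigl(|qo,q\rho(t)|+|q\rho(t),qz_n|-|qo,qz_n|\bigr)\le3L .
\]
Let $\rho'$ be any ray which is a subsequential limit of the segments from $qo$ to
$qz_n$. Euclidean comparison gives $|q\rho(t),\rho'(t)|\le L'(1+\sqrt t\,)$, where
$L'$ depends only on $L$. The distance between two such limit rays is convex,
vanishes at $0$, and grows sublinearly. So they coincide, and $qz_n$ converges to a
point depending only on $\xi$.

A diagonal argument shows that the resulting boundary map is continuous. A rough
inverse of $q$ induces its inverse. The last assertion follows from \eqref{eq:base}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:outside}]
Extend the given bijection $q$ to a rough isometry by sending $K$ to a point.
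Identify the boundaries by Lemma \ref{lem:rough}, and normalize at $o\notin K$ and
$qo$. Then $b_\xi(qx)=b_\xi(x)$ for all $x\notin K$.

Let $\sigma$ be a line from $\xi$ to $\eta$ with $\sigma(0)=x$. For $y\in Y$ and
large $n$,
\[
|y,q\sigma(-n)|+|y,q\sigma(n)|\ge2n=|x,\sigma(-n)|+|x,\sigma(n)|.
\]
Subtracting $|o,\sigma(-n)|+|o,\sigma(n)|$ and letting $n\to\infty$ gives
\eqref{eq:Mx}. Inequality \eqref{eq:My} follows by symmetry. So $F$ is a
homeomorphism by Theorem \ref{thm:mob}. For $x\notin K$ we have $D(x,qx)=0$, and
hence $F(x)=qx$.
\end{proof}

\noindent\textbf{Groups of rank one.}
From now on, let $X$ and $Y$ be the universal covers of $M$ and $N$ in Theorem
\ref{thm:main}. Through $\phi$, the group $\Gamma=\pi_1(M)$ acts freely, properly
and cocompactly on both, with the same translation lengths $\ell(\gamma)$.

If $\Gamma$ is virtually cyclic, both boundaries have two points. Geodesic
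completeness then forces $X$ and $Y$ to be lines, so $M$ and $N$ are circles and the
theorem is clear. We assume that $\Gamma$ is not virtually cyclic.

A line has \emph{rank one} if it bounds no flat half-plane. An element $g\in\Gamma$
has rank one if it has such an axis, and we write $g^+$ for the forward end of that
axis. By \cite{BF}, an axis of rank one is contracting, and hence Morse. Conversely,
a line bounding a flat half-plane is not Morse. The Morse property is invariant under
quasi-isometries, so the two actions have the same rank one elements. By hypothesis
such elements exist. The following facts therefore hold for $X$, and likewise
for $Y$.

\begin{enumerate}
\item[(R1)] The ends of a rank one line $\sigma$ have neighborhoods $U,V$ such that
any $\xi\in U$ and $\eta\in V$ are joined by a line. All these lines have rank one
and meet a fixed ball \cite[Lemma III.3.1]{Ba}.
\item[(R2)] If $\gamma_no$ and $\gamma_n^{-1}o$ converge to the two ends of a rank
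one line, then for large $n$ the element $\gamma_n$ has an axis, and the ends of
these axes converge to those two points \cite[Lemma III.3.2]{Ba}.
\item[(R3)] If $g$ has rank one, then $g^+$ is joined to every other boundary point
by a rank one line \cite[Lemma III.3.3]{Ba}.
\item[(R4)] Every $\Gamma$-orbit in $\pa X$ is dense, and some $\Gamma$-orbit is
dense in the space of pairs of distinct boundary points \cite{Ha}.
\end{enumerate}
In particular, the points $g^+$ are dense in the boundary.

The next lemma is a special case of a theorem of Wan-Xu-Yang \cite{WXY}. We include
a short proof.

\begin{lem}\label{lem:orbit}
For $o\in X$ and $o'\in Y$, the difference $|o,\gamma o|-|o',\gamma o'|$ is bounded
on $\Gamma$.
\end{lem}

\begin{proof}
By symmetry, suppose that $|o,\gamma_no|-|o',\gamma_no'|\to+\infty$. We may assume
that $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$ in $\pa X$. Choose a rank one
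element $g$ with $g^+\ne\xi$. By (R3), (R1) and (R4), there is $f\in\Gamma$ with
$f^{-1}\eta$ so close to $g^+$ that it is joined to $\xi$ by a rank one line.

Now $\gamma_nfo\to\xi$ and $(\gamma_nf)^{-1}o\to f^{-1}\eta$. By (R2) and (R1), for
large $n$ the element $\gamma_nf$ has an axis meeting a fixed ball $B(o,R)$. Hence
\begin{align*}
|o,\gamma_no|&\le\ell(\gamma_nf)+2R+|o,fo|\\
&\le|o',\gamma_no'|+|o',fo'|+2R+|o,fo| ,
\end{align*}
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:mls}
There is a $\Gamma$-equivariant M\"obius homeomorphism $\pa X\to\pa Y$ whose
normalizations satisfy
\begin{equation}\label{eq:inv}
u_{\gamma x,\gamma y}(\gamma\xi)=u_{xy}(\xi)\qquad(\gamma\in\Gamma).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:orbit} and cocompactness, the map $\gamma o\mapsto\gamma o'$
extends to a rough isometry. By Lemma \ref{lem:rough}, it identifies the two
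boundaries equivariantly with a space $Z$. We start with the normalizations based at
$o$ and $o'$, and modify the one on $Y$.

\medskip\noindent
Step 1). We arrange \eqref{eq:inv}, using the argument of Gottschalk-Hedlund
\cite{GH}. Define continuous cocycles $\beta_X$ and $\beta_Y$ by
\[
b_{\gamma\xi}(\gamma x)=b_\xi(x)+\beta_X(\gamma,\xi),\qquad
b_{\gamma\xi}(\gamma y)=b_\xi(y)+\beta_Y(\gamma,\xi).
\]
Their difference is
\[
\beta(\gamma,\xi):=\beta_Y(\gamma,\xi)-\beta_X(\gamma,\xi)
=b_{\gamma\xi}(\gamma o')-b_{\gamma\xi}(\gamma o),
\]
which is uniformly bounded by Lemma \ref{lem:rough}. So the action
$\gamma(\xi,t)=(\gamma\xi,t+\beta(\gamma,\xi))$ on $Z\times\R$ has relatively
compact orbits. Let $H$ be a minimal nonempty compact invariant set.

By (R4), $H$ projects onto $Z$. If $H$ contained two points of one fiber, then by
minimality it would be invariant under a nonzero translation of $\R$. This is
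impossible for a compact set. Hence $H$ is the graph of a continuous function $h$,
and $h(\gamma\xi)=h(\xi)+\beta(\gamma,\xi)$. Replacing $b_\xi$ on $Y$ by
$b_\xi-h(\xi)$, we obtain $\beta_Y=\beta_X$. This is \eqref{eq:inv}.

\medskip\noindent
Step 2). Put
\[
\delta_X(\xi,\eta)=\inf_X\,(b_\xi+b_\eta),\qquad
\delta_Y(\xi,\eta)=\inf_Y\,(b_\xi+b_\eta).
\]
Let $O\subset Z\times Z$ be the set of pairs joined by a rank one line in $X$ and by
a rank one line in $Y$. It is invariant, and it is open by (R1). By (R3), it contains
$(g^+,\eta)$ whenever $g$ has rank one and $\eta\ne g^+$.

By (R1) and Lemma \ref{lem:opp}, near any point of $O$ both infima are attained on
fixed compact balls. So $\delta_X$ and $\delta_Y$ are finite and continuous on $O$.
Their difference is $\Gamma$-invariant by Step 1, and hence constant by (R4). Adding
one constant to all Busemann functions of $Y$, we may assume
\begin{equation}\label{eq:delta}
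\delta_X=\delta_Y\quad\text{on }O .
\end{equation}

\medskip\noindent
Step 3). We prove \eqref{eq:Mx} for all pairs, including those that bound flat
half-planes. Let $\sigma$ be a line in $X$ with $\sigma(0)=x$, $\sigma(-\infty)=\xi$
and $\sigma(\infty)=\eta$.

For each $n$ choose a point $\xi_n=g_n^+$, with $g_n$ of rank one, so close to $\xi$
that the rays from $\sigma(n)$ to $\xi_n$ and to $\xi$ stay within $1/n$ of each other
up to time $2n$. Extend the first ray backward to a line $\sigma_n$, parametrized so
that $\sigma_n(n)=\sigma(n)$ and $\sigma_n(-\infty)=\xi_n$. Put
$\eta_n=\sigma_n(\infty)$.

Then $\sigma_n\to\sigma$ locally uniformly, so $\xi_n\to\xi$ and $\eta_n\to\eta$.
Moreover $(\xi_n,\eta_n)\in O$. For every $y\in Y$, equation \eqref{eq:delta} and
Lemma \ref{lem:opp} give
\[
(b_{\xi_n}+b_{\eta_n})(y)\ge\delta_Y(\xi_n,\eta_n)=\delta_X(\xi_n,\eta_n)
=(b_{\xi_n}+b_{\eta_n})(\sigma_n(0)).
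\]
Letting $n\to\infty$ yields \eqref{eq:Mx}. The proof of \eqref{eq:My} is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the M\"obius homeomorphism of Proposition \ref{prop:mls}. By Theorem
\ref{thm:mob}, its circumcenter map $F:X\to Y$ is a homeomorphism. By
\eqref{eq:inv}, $D(\gamma x,\gamma y)=D(x,y)$ for all $\gamma\in\Gamma$. Uniqueness
of the minimum point then gives $F(\gamma x)=\gamma F(x)$. Hence $F$ descends to a
homeomorphism $M\to N$ inducing $\phi$.
\end{proof}

\end{document}
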